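\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\length}{length}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\hhat}{\widehat{h}}

\begin{document}
\title[Thickened curves and the asymptotic ampleness criterion]{Thickened curves
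and the asymptotic\\ampleness criterion over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof that ampleness of a real Cartier divisor on a projective
  variety is detected by the vanishing of higher asymptotic cohomological
  functions.
  This criterion is due to de Fernex, K\"uronya, and Lazarsfeld over the complex
  numbers, and to Murayama over arbitrary fields.
  Our argument is the same over every field.
  It estimates the first cohomology of a thickened curve from below by
  Riemann--Roch, and from above by a Koszul complex.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}
Let $L$ be a divisor on an $n$-dimensional projective variety $X$.
If $L$ is ample, then large multiples of $L$ have no higher cohomology, and the
same holds for divisors close to $L$.
The converse remains true if vanishing is weakened to growth of order $o(m^n)$.
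In the following form, this is the main result of \cite{Mur21}.
\begin{alphthm}[{\cite[Thm.\ B]{Mur21}}]\label{thm:main}
  Let $k$ be any field, let $X$ be a projective variety over $k$ of dimension
  $n > 0$, and let $L$ be an $\RR$-Cartier divisor on $X$.
  The following are equivalent:
  \begin{enumerate}[label=$(\roman*)$]
    \item $L$ is ample.
    \item For some very ample Cartier divisor $A$ and some real number
      $\varepsilon > 0$, one has
      \[
        \hhat^i(X,L-tA) \coloneqq \limsup_{m \to \infty}
        \frac{h^i\bigl(X,\cO_X(\lceil m(L-tA) \rceil)\bigr)}{m^n/n!} = 0
      \]
      whenever $i > 0$ and $0 \le t < \varepsilon$.
  \end{enumerate}
\end{alphthm}
The functions $\hhat^i$ are due to K\"uronya \cite{Kur06}; we recall them in
\S\ref{sect:hhat}.
For Cartier divisors on complex varieties, Theorem \ref{thm:main} is a theorem
of de Fernex, K\"uronya, and Lazarsfeld \cite[Thm.\ 4.1]{dFKL07}.
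The proofs of $(ii) \Rightarrow (i)$ known to us, namely theirs and Murayama's
(see also \cite[Ch.\ 6]{Mur19}), have three main parts.
\begin{enumerate}[label=(\Roman*)]
  \item The base ideals of multiples of a non-nef divisor are shown to vanish to
    linearly growing order along a curve.
    This uses resolutions or alterations, together with subadditivity and
    uniform global generation for asymptotic multiplier or test ideals.
  \item Condition $(ii)$ is shown to pass to very general hyperplane sections,
    on which $L$ is then ample by induction on dimension.
  \item A complex built from many such hyperplane sections is combined with
    (I), (II), and a count of jets to produce classes in $H^1$.
\end{enumerate}
Over a general field, one must first make $k$ uncountable for (II).
In positive characteristic one must also make it $F$-finite for (I), which is
done in \cite{Mur21} by means of the gamma construction of Hochster and Huneke.
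\medskip
\par Our goal is to prove Theorem \ref{thm:main} without any of these steps.
We deduce it from the following inequality, which says that a curve of negative
degree forces higher cohomology on $X$.
\begin{alphthm}\label{thm:ineq}
  Let $X$ be as in Theorem \ref{thm:main}, and let $C \subseteq X$ be an
  integral curve with ideal sheaf $\fa$.
  Let $H$ be a Cartier divisor such that $\fa \otimes \cO_X(H)$ is generated by
  $r$ global sections.
  There are constants $e > 0$ and $c$, depending only on $X$ and $C$, such that
  \begin{equation}\label{eq:ineq}
    \sum_{j=0}^{n-1} \binom{r}{j}\,\hhat^{j+1}(X,D-jtH) \ge
    -ne\,(D \cdot C)\,t^{n-1} - c\,t^n
  \end{equation}
  for every $\RR$-Cartier divisor $D$ on $X$ and every rational number $t > 0$.
\end{alphthm}
If $(D \cdot C) < 0$, then the right-hand side is positive for small $t$.
To prove \eqref{eq:ineq}, we restrict $mD$ to the subscheme $C_q$ defined by
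$\fa^q$, where $q = mt$.
This is a curve whose multiplicity is of order $q^{n-1}$, so Riemann--Roch gives
a lower bound of order $m^n$ for $h^1(C_q,mD)$.
On the other hand, the Koszul complex on the $q$th powers of the equations of
$C$ bounds $h^1(C_q,mD)$ from above by higher cohomology on $X$.
This complex need not be a resolution, but it is exact away from a curve, and
that is enough.
For this reason we need no general choices, and the singularities of $X$ and the
nature of $k$ play no role.
Real coefficients only contribute a bounded rounding error.
\par Several of the ideas we use come from earlier work.
The reduction from ampleness to nefness is that of \cite{dFKL07,Mur21}, as is
the strategy of perturbing by so little that a main term dominates an error
term.
Using complexes that are exact only away from a curve is a technique of Gruson,
Lazarsfeld, and Peskine \cite{GLP83}; see also \cite[App.\ B]{Laz04}.
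Raising equations to the $q$th power imitates, in any characteristic, the
Frobenius pullbacks of resolutions used by Arapura \cite{Ara04} and Totaro
\cite{Tot13}.
Computing the cohomology of powers of an ideal on its blowup is standard; see,
for example, \cite{CEL01} and \cite[\S3]{CHMS14}.
We have not found Theorem \ref{thm:ineq}, or this route to Theorem
\ref{thm:main}, in the literature.

\subsection*{Outline}
In \S\ref{sect:prelim}, we state the standard facts that we quote.
In \S\ref{sect:thick}, we prove the two estimates on $C_q$.
We combine them in \S\ref{sect:proofs} to obtain Theorems \ref{thm:ineq} and
\ref{thm:main}.

\subsection*{Notation}
We fix a field $k$, and compute all dimensions $h^i$ and Euler characteristics
$\chi$ over $k$.
\textsl{Varieties} are integral, but need not be geometrically integral, and
curves in $X$ are closed.
We write $\Div_\RR(X) = \Div(X) \otimes_\ZZ \RR$ for the space of
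\textsl{$\RR$-Cartier divisors}.
For a Cartier divisor $M$ and an integral curve $C$, we set
$(M \cdot C) = \chi(\cO_C(M)) - \chi(\cO_C)$, and we extend this linearly to
$\Div_\RR(X)$.

\section{Definitions and preliminaries}\label{sect:prelim}
From now on, $X$ denotes a projective variety over $k$ of dimension $n > 0$.

\subsection{Ample and nef divisors}
An $\RR$-Cartier divisor is \textsl{ample} if it is a linear combination of
ample Cartier divisors with positive real coefficients.
It is \textsl{nef} if it has non-negative degree on every integral curve.
\begin{theorem}[{Kleiman; see \cite[Ex.\ 1.3.14 and Cor.\ 1.4.10]{Laz04}}]
  \label{thm:kleiman}
  Let $A$ be an ample Cartier divisor on $X$, and let $D \in \Div_\RR(X)$.
  If $D$ is ample, then so is $D - tA$ for all sufficiently small $t \ge 0$.
  If $D$ is nef, then $D + tA$ is ample for all $t > 0$.
\end{theorem}
See \cite[\S VI.2]{Kol96} for Kleiman's theory over an arbitrary field.

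\subsection{Asymptotic cohomological functions}\label{sect:hhat}
We use the same conventions as \cite{Mur21}.
\begin{definition}[{\cite[Defs.\ 3.4.1 and 3.4.6]{BGGJKM20}}]\label{def:hhat}
  Given $D \in \Div_\RR(X)$, choose an expression $D = \sum_\alpha a_\alpha
  D_\alpha$ with $a_\alpha \in \RR$ and $D_\alpha$ Cartier.
  Put $\lceil mD \rceil = \sum_\alpha \lceil ma_\alpha \rceil D_\alpha$ and
  \[
    \hhat^i(X,D) \coloneqq \limsup_{m \to \infty}
    \frac{h^i\bigl(X,\cO_X(\lceil mD \rceil)\bigr)}{m^n/n!}.
  \]
  The result is the same for every choice of expression
  \cite[Rem.\ 3.4.5]{BGGJKM20}.
\end{definition}
We use the next statement only for the easy implication
$(i) \Rightarrow (ii)$ in Theorem \ref{thm:main}.
\begin{proposition}[{\cite[Prop.\ 3.4.8]{BGGJKM20}}]\label{prop:cont}
  One has $\hhat^i(X,\lambda D) = \lambda^n\,\hhat^i(X,D)$ for $\lambda > 0$,
  and the restriction of $\hhat^i(X,-)$ to any finite-dimensional subspace of
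  $\Div_\RR(X)$ is continuous.
\end{proposition}

\subsection{Euler characteristics and powers of ideals}
Apart from the vanishing of cohomology above the dimension of the support, the
proof of Theorem \ref{thm:ineq} quotes only the following classical facts.
\begin{enumerate}[label=$(\alph*)$]
  \item\label{fact:rr}
    (Riemann--Roch \cite[Lem.\ B.12]{Kle05})
    If $\cF$ is a coherent sheaf on $X$ supported on an integral curve $C$ with
    generic point $\eta$, and $M$ is a Cartier divisor, then
    \[
      \chi\bigl(\cF \otimes \cO_X(M)\bigr) =
      \length_{\cO_{X,\eta}}(\cF_\eta)\,(M \cdot C) + \chi(\cF).
    \]
  \item\label{fact:hs}
    (Hilbert--Samuel \cite[\S\S13--14]{Mat89})
    If $(R,\fm)$ is a noetherian local ring of dimension $d$, then for
    $q \gg 0$ the length of $R/\fm^q$ is a polynomial in $q$ with leading term
    $e\,q^d/d!$.
    Here $e$ is a positive integer, the \textsl{multiplicity} of $R$.
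  \item\label{fact:blowup}
    (Serre \cite[Thms.\ 2.2.1 and 2.3.1]{EGAIII}; see also
    \cite[Lem.\ 5.4.24]{Laz04})
    If $\mu\colon Y \to X$ is the blowup of a coherent ideal $\fa$, and
    $\fa \cdot \cO_Y = \cO_Y(-E)$, then for $q \gg 0$ one has
    $\mu_*\cO_Y(-qE) = \fa^q$ and $R^i\mu_*\cO_Y(-qE) = 0$ for all $i > 0$.
  \item\label{fact:snapper}
    (Snapper \cite[Thm.\ B.7]{Kle05})
    If $E$ is a Cartier divisor on a projective $k$-scheme $Y$, then
    $\chi(\cO_Y(qE))$ is a polynomial in $q \in \ZZ$ of degree at most $\dim Y$.
\end{enumerate}

\section{Two lemmas on thickened curves}\label{sect:thick}
Fix $C$, $\fa$, $H$, and $r$ as in Theorem \ref{thm:ineq}.
For each integer $q \ge 1$, let $C_q \subseteq X$ be the closed subscheme
defined by $\fa^q$.

\subsection{The upper bound}
We first bound cohomology on $C_q$ by cohomology on $X$.
\begin{lemma}\label{lem:upper}
  For every Cartier divisor $M$ on $X$ and every $q \ge 1$, we have
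  \[
    h^1\bigl(C_q,\cO_{C_q}(M)\bigr) \le
    \sum_{j=0}^{n-1} \binom{r}{j}\,h^{j+1}\bigl(X,\cO_X(M-jqH)\bigr).
  \]
\end{lemma}
\begin{proof}
  Let $s_1,\ldots,s_r \in H^0(X,\cO_X(H))$ generate $\fa \otimes \cO_X(H)$.
  The image of the map
  \[
    (s_1^q,\ldots,s_r^q)\colon \cO_X(-qH)^{\oplus r} \longrightarrow \cO_X
  \]
  is an ideal $\fb \subseteq \fa^q$ whose zero set is $C$.
  Let $K^\bullet$ be the Koszul complex of this map, tensored with $\cO_X(M)$.
  It lies in degrees $-r,\ldots,0$, and
  \[
    K^{-j} = \cO_X(M-jqH)^{\oplus\binom{r}{j}}, \qquad
    \cH^0(K^\bullet) = (\cO_X/\fb)(M).
  \]
  At every point outside $C$, one of the $s_i^q$ is a unit, so $K^\bullet$ is
  exact there.
  Thus, all cohomology sheaves of $K^\bullet$ are supported on the curve $C$,
  and the spectral sequence
  \[
    E_2^{i,-j} = H^i\bigl(X,\cH^{-j}(K^\bullet)\bigr) \Longrightarrow
    \HH^{i-j}(X,K^\bullet)
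  \]
  has nonzero terms only for $i \in \{0,1\}$ and $j \ge 0$.
  It therefore degenerates, and gives
  $\HH^1(X,K^\bullet) \simeq H^1(X,(\cO_X/\fb)(M))$.
  The other hypercohomology spectral sequence has
  $E_1^{-j,i} = H^i(X,K^{-j})$, which is zero for $i > n$.
  Hence
  \[
    h^1\bigl(X,(\cO_X/\fb)(M)\bigr) = \dim_k \HH^1(X,K^\bullet) \le
    \sum_{j=0}^{n-1} h^{j+1}(X,K^{-j}).
  \]
  Finally, the kernel of the surjection $(\cO_X/\fb)(M) \to \cO_{C_q}(M)$ is
  supported on $C$, and so has no $H^2$.
  The induced map on $H^1$ is therefore surjective, and the lemma follows.
\end{proof}

\subsection{The lower bound}
Since $C_q$ is one-dimensional, we have $h^1 \ge -\chi$ for every coherent sheaf
on $C_q$.
It is therefore enough to compute an Euler characteristic.
\begin{lemma}\label{lem:lower}
  There are constants $e > 0$ and $c$, and polynomials
  \[
    P(q) = \frac{e\,q^{n-1}}{(n-1)!} + (\text{lower terms}), \qquad
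    Q(q) = \frac{c\,q^n}{n!} + (\text{lower terms}),
  \]
  all depending only on $X$ and $C$, with the following property.
  For all $q \gg 0$, the equality
  \[
    \chi\bigl(\cO_{C_q}(M)\bigr) = P(q)\,(M \cdot C) + Q(q)
  \]
  holds for every Cartier divisor $M$ on $X$.
\end{lemma}
\begin{proof}
  Let $(R,\fm)$ be the local ring of $X$ at the generic point of $C$.
  By \ref{fact:rr}, we have
  \[
    \chi\bigl(\cO_{C_q}(M)\bigr) = \length(R/\fm^q)\,(M \cdot C) +
    \chi(\cO_{C_q}).
  \]
  Since $\dim R = n-1$, \ref{fact:hs} provides the polynomial $P$.
  If $n = 1$, then $C_q = X$, and we take $Q = \chi(\cO_X)$ and $c = 0$.
  Otherwise, let $Y \to X$ be the blowup of $\fa$, with exceptional divisor $E$.
  By \ref{fact:blowup} and the Leray spectral sequence,
  \[
    \chi(\cO_{C_q}) = \chi(\cO_X) - \chi(\fa^q) =
    \chi(\cO_X) - \chi\bigl(\cO_Y(-qE)\bigr)
  \]
  for $q \gg 0$.
  By \ref{fact:snapper}, the right-hand side is a polynomial $Q(q)$ of degree at
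  most $\dim Y = n$.
\end{proof}

\section{The ampleness criterion}\label{sect:proofs}
\subsection{Proof of Theorem \ref{thm:ineq}}
We compare the two bounds, letting $q$ grow linearly with $m$.
\begin{proof}
  Let $e$ and $c$ be as in Lemma \ref{lem:lower}, and fix an expression
  $D = \sum_\alpha a_\alpha D_\alpha$ as in Definition \ref{def:hhat}.
  Let $m$ run through the positive integers for which $q \coloneqq mt$ is an
  integer, and set $M = \lceil mD \rceil$.
  Using the expression $D - jtH = \sum_\alpha a_\alpha D_\alpha + (-jt)H$, we
  have
  \[
    \lceil m(D-jtH) \rceil = M - jqH \qquad\text{and}\qquad
    (M \cdot C) = m\,(D \cdot C) + O(1).
  \]
  Lemmas \ref{lem:upper} and \ref{lem:lower} now give
  \begin{align*}
    \sum_{j=0}^{n-1} \binom{r}{j}\,
    h^{j+1}\bigl(X,\cO_X(\lceil m(D-jtH) \rceil)\bigr)
    &\ge h^1\bigl(C_q,\cO_{C_q}(M)\bigr)
    \ge -\chi\bigl(\cO_{C_q}(M)\bigr)\\
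    &= \bigl(-ne\,(D \cdot C)\,t^{n-1} - c\,t^n\bigr)\frac{m^n}{n!}
    + O(m^{n-1}).
  \end{align*}
  Divide by $m^n/n!$ and let $m \to \infty$.
  The limit superior of a sum is at most the sum of the limits superior, and
  restricting to a subsequence cannot increase a limit superior.
  This proves \eqref{eq:ineq}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The first implication is proved as in \cite{dFKL07,Mur21}.
\begin{proof}[Proof of $(i) \Rightarrow (ii)$]
  Take any very ample $A$.
  By Theorem \ref{thm:kleiman}, there is an $\varepsilon > 0$ such that $L - tA$
  is ample for $0 \le t < \varepsilon$.
  It therefore suffices to show that $\hhat^i(X,\sum_\alpha a_\alpha A_\alpha) =
  0$ for $i > 0$, where the $A_\alpha$ are ample Cartier divisors and
  $a_\alpha > 0$.
  For integers $a_\alpha$, this is Serre vanishing.
  Proposition \ref{prop:cont} extends it first to rational and then to real
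  $a_\alpha$.
\end{proof}
\begin{proof}[Proof of $(ii) \Rightarrow (i)$]
  By Theorem \ref{thm:kleiman}, it suffices to show that
  $D \coloneqq L - \frac{\varepsilon}{2}A$ is nef.
  Let $C \subseteq X$ be an integral curve with ideal sheaf $\fa$.
  Choose an integer $b > 0$ such that $\fa \otimes \cO_X(bA)$ is globally
  generated, and apply Theorem \ref{thm:ineq} with $H = bA$.
  If $t > 0$ is rational and $(n-1)bt < \varepsilon/2$, then $(ii)$ applies to
  each of the divisors
  \[
    D - jtH = L - \Bigl(\frac{\varepsilon}{2} + jbt\Bigr)A,
    \qquad 0 \le j \le n-1.
  \]
  The left-hand side of \eqref{eq:ineq} is then zero, so that
  $ne\,(D \cdot C) \ge -ct$.
  Letting $t \to 0$, we obtain $(D \cdot C) \ge 0$.
\end{proof}
We end by noting that the exponent $n-1$ in Theorem \ref{thm:ineq} is optimal.
\begin{example}
  Let $X = \PP^1 \times \PP^{n-1}$ with $n \ge 2$, and let
  $C = \PP^1 \times \{x\}$ for a rational point $x$.
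  Take $D$ of type $(-1,0)$ and $H$ of type $(1,1)$, so that
  $(D \cdot C) = -1$.
  For rational $s \ge 0$, the K\"unneth formula gives
  $\hhat^n(X,D-sH) = n(1+s)s^{n-1}$ and $\hhat^i(X,D-sH) = 0$ for $i < n$.
  Thus, the left-hand side of \eqref{eq:ineq} has order exactly $t^{n-1}$ as
  $t \to 0$.
\end{example}

\end{document}
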